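\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\spk}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{$R$-boundedness for nonlocal Dirichlet problems}
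\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet realization of a strongly elliptic pseudodifferential system of any positive order on a bounded $C^1$-domain has an $R$-bounded $H^\infty$-calculus in a range of weighted $L^p$-spaces which is read off from the principal symbol. Neither positivity nor a transmission condition is required. This yields maximal $L^q$-regularity for fractional heat equations of higher order and for nonlocal elasticity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion with long-range interaction in a bounded region $\Omega\subset\R^d$ leads to evolution equations with a pseudodifferential operator and an exterior condition. The model case is
\begin{equation}\label{eq:heat}
\begin{alignedat}{2}
 \partial_tu+Pu&=f&\quad&\text{in }\R_+\times\Omega,\\
 u&=0&&\text{in }\R_+\times(\R^d\setminus\Omega),\\
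 u(0)&=0&&\text{in }\Omega,
\end{alignedat}
\end{equation}
with $P=(-\Delta)^a$. If $P$ is any strongly elliptic operator of order $m=2a>0$, G\aa rding's inequality provides a sectorial Dirichlet realization $A$ in $L^2(\Omega)$, and \eqref{eq:heat} is well-posed there. For nonlinear problems one wants to replace $L^2(\Omega)$ by $L^p(\Omega)$ and to have \emph{maximal $L^q$-regularity}, that is, $\partial_tu$ and $Au$ should belong to $L^q(\R_+;L^p(\Omega))$ whenever $f$ does. By Weis' theorem \cite{Weis}, this is a question on the $R$-boundedness of the resolvent of $A$. For differential operators on smooth domains the answer is classical, see \cite{DHP}.

For operators of fractional order, the stationary problem is well understood through the work of Vishik and Eskin \cite{Eskin}, Shargorodsky \cite{Shar}, Grubb \cite{Grubb15}, and Abels and Grubb \cite{AG23}. The parabolic theory for $p\neq2$, in contrast, is built on positivity. If $0<m<2$ and $-P$ generates a symmetric Markov semigroup, maximal regularity follows from Lamberton's theorem \cite{Lamberton}, see \cite{Grubb18,Grubb23}. For stable processes there are also sharp heat kernel bounds \cite{CKS} and a theory in weighted spaces \cite{CKR,DR}. The work closest to ours is that of Abels and Grubb \cite{AG25}. They obtain $R$-bounded resolvents for scalar operators of order $0<m<2$ with even, $x$-dependent symbols of H\"older class $C^\tau$ on $C^{1+\tau}$-domains, $\tau>m$. Their proof freezes coefficients, needs a real principal symbol at the boundary, and appeals to the Markovian theory for the frozen operators. Extrapolation techniques for nonlocal operators can be found in \cite{Tolk,Haardt}.

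These results leave open whether $A$ is $R$-sectorial in $L^p(\Omega)$, or at least sectorial, for a general strongly elliptic $P$. There is no maximum principle for complex symbols, for coupled systems, or for orders above two. To our knowledge, the question is open even for $(-\Delta)^a$ with non-integer $a>1$.

Here we answer it for systems of arbitrary order $m>0$ on bounded $C^1$-domains, with symbols of class $C^\tau$ in $x$ for some $\tau>m/2$. The principal symbol determines two numbers $\kappa_\pm$, see Definition \ref{def:kappa}. Writing $\delta$ for the distance to the boundary, we prove that $A$ has an $R$-bounded $H^\infty$-calculus in $L^p(\Omega,\delta^\gamma dx)$, $1<p<\infty$, whenever
\begin{equation}\label{eq:range}
 -\kappa_+<\frac{1+\gamma}{p}<1+\kappa_-.
\end{equation}
If the principal symbol is even or Hermitian, then $\kappa_\pm=m/2$. In these cases, and for every symbol if $m\ge1$, all unweighted $L^p$-spaces are covered, and the semigroup is also analytic in $L^1(\Omega)$ and $C_0(\Omega)$. For $m<1$ the numbers $\kappa_\pm$ can be negative, and then the answer may be negative for large $p$. We show that \eqref{eq:range} is optimal for a family of such operators and for all powers of the Laplacian. We do not prove optimality for each individual symbol.

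Our way to $R$-boundedness is the one which Denk, Lindemulder and Seiler \cite[Section 4.2]{DLS} devised for Poisson operators on the half-space. They regard finitely many members of a family as one diagonal operator on $\ell^2$-valued functions. They then freeze the distance to the boundary, eliminate the parameter at that distance, and treat the tangential variables by Hilbert space valued harmonic analysis. What is left is a power of the normal variable. We do the same with dyadic boundary layers in place of hyperplanes, and with two frozen distances, one for the argument and one for the value of the operator.

The symbol-kernels of \cite{DLS} are not available in our situation, and we replace them by pointwise bounds for the heat kernel. The proof of these bounds adapts three known devices: a commutator argument for off-diagonal decay in the spirit of Sj\"ostrand \cite{Sj}, Wiener--Hopf factorization on the half-line \cite{Eskin}, and the blow-up method of Ros-Oton and Serra \cite{RS}. The last one was developed for equations with a maximum principle; see \cite{DRSV} for non-symmetric kernels. We run it with energy estimates only. For the Laplacian, a functional calculus with weights outside the Muckenhoupt range goes back to Lindemulder and Veraar \cite{LV}.

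Section \ref{sec:2} collects the results we quote. Section \ref{sec:3} introduces the operators and contains a first resolvent estimate. The main results are the heat kernel bounds in Section \ref{sec:4} (Theorem \ref{thm:kernel}) and the $R$-boundedness in Section \ref{sec:5} (Theorem \ref{thm:main}). In Section \ref{sec:6} we return to \eqref{eq:heat} and discuss examples and optimality.

As to notation, $\spk{x}=(1+|x|^2)^{1/2}$, $s\wedge t=\min(s,t)$, $B_r=B(0,r)$, and $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. Functions take values in $\C^N$, and functions on $\Omega$ are extended by zero. The $L^2$-pairing is $(\cdot,\cdot)$, the Bessel potential spaces on $\R^d$ are $H^s_q$ and $H^s=H^s_2$, and $L^p_\gamma=L^p(\Omega,\delta^\gamma dx)$. We fix $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$.

\section{Some background on $R$-boundedness and functional calculus}\label{sec:2}

Let $X=L^p(S;\C^N)$ with a $\sigma$-finite measure space $S$ and $1<p<\infty$. A set $\mathcal T\subset\mathscr L(X)$ is \emph{$R$-bounded} if
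\[ \Big\|\Big(\sum_{j=1}^M|T_jf_j|^2\Big)^{1/2}\Big\|_{L^p}\le C\Big\|\Big(\sum_{j=1}^M|f_j|^2\Big)^{1/2}\Big\|_{L^p}\]
for all $M\in\N$, $T_j\in\mathcal T$, and $f_j\in X$. By Khintchine's inequality this agrees with the definition through random sums. In other words, the operators $\diag(T_1,\dots,T_M)$ are uniformly bounded on $L^p(S;\ell^2_M)$, where $\ell^2_M$ is the Euclidean space $(\C^N)^M$.

\begin{theorem}[\cite{Weis}]\label{thm:weis}
Let $-A$ generate an exponentially stable analytic semigroup on $X$. If $\{\lambda(\lambda+A)^{-1}:\Re\lambda\ge0\}$ is $R$-bounded, then $A$ has maximal $L^q$-regularity on $\R_+$ for all $1<q<\infty$.
\end{theorem}

The Calder\'on--Zygmund theorem will be needed in its Hilbert space valued form, see \cite{BCP} and \cite[Chapter I]{Stein}.

\begin{theorem}\label{thm:CZ}
Let $T$ be bounded on $L^2(\R^d;\ell^2_M)$ with norm at most $C_0$. Assume that, outside the support of $f$, the function $Tf$ is given by a kernel $K$ which is locally bounded off the diagonal and satisfies
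\[ \int_{|x-y|\ge2|y-y'|}\big(\|K(x,y)-K(x,y')\|+\|K(y,x)-K(y',x)\|\big)\,dx\le C_0\]
for all $y\neq y'$. Then $T$ has norm at most $C(d,p)C_0$ on $L^p(\R^d;\ell^2_M)$, $1<p<\infty$.
\end{theorem}

Next, let $A$ be the operator of a closed, densely defined, coercive form on a Hilbert space, with numerical range in $\overline{\Sigma_\omega}$, and let $\omega<\vartheta<\pi/2$. Then $\|F(A)\|\lesssim\|F\|_\infty$ for $F\in H^\infty(\Sigma_\vartheta)$, and bounded pointwise convergence $F_n\to F$ implies $F_n(A)\to F(A)$ strongly; see \cite[Chapters 5 and 7]{Haase}. Let $H_0^\infty(\Sigma_\vartheta)$ be the subspace of functions which decay like a power at $0$ and $\infty$. Choose $\omega<\theta_1<\theta_2<\vartheta$ and put $\Gamma_\pm=e^{\pm i(\pi/2-\theta_1)}\R_+$. For $\arg\zeta=\pm\theta_2$ we have $(A-\zeta)^{-1}=\int_{\Gamma_\pm}e^{z\zeta}e^{-zA}dz$. Inserting this in the Cauchy integral, as in \cite{DuR}, we obtain for $F\in H_0^\infty(\Sigma_\vartheta)$
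\begin{equation}\label{eq:repr}
 F(A)=\int_{\Gamma_+\cup\Gamma_-}e^{-zA}\,e_F(z)\,dz,\qquad |e_F(z)|\lesssim\frac{\|F\|_\infty}{|z|},
\end{equation}
with an integrable scalar function $e_F$.

Finally, for non-integer $\tau>0$ and $n\in\R$, let $C^\tau S^n$ be the Fr\'echet space of all $b:\R^d\times\R^d\to\C^{N\times N}$ with $\|\partial_\xi^\alpha b(\cdot,\xi)\|_{C^\tau(\R^d)}\le C_\alpha\spk{\xi}^{n-|\alpha|}$ for all $\alpha$. We set $\op(b)u(x)=(2\pi)^{-d}\int e^{ix\xi}b(x,\xi)\widehat u(\xi)\,d\xi$.

\begin{theorem}[\cite{Marschall,Taylor}]\label{thm:pdo}
For $1<q<\infty$ and $|s|<\tau$, the map $b\mapsto\op(b)$ is continuous from $C^\tau S^n$ to $\mathscr L(H^{s+n}_q,H^s_q)$.
\end{theorem}

\section{Nonlocal Dirichlet problems}\label{sec:3}

\subsection{An example}\label{ss:example}
Solutions of the Dirichlet problem for $(-\Delta)^a$ vanish like $\delta^a$. Other symbols may behave quite differently. Let $d=N=1$, $0<m=2a<1$, $a-\frac12<\kappa<0$, and let $P$ have the symbol
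\begin{equation}\label{eq:example}
 (i\xi)^\kappa(-i\xi)^{m-\kappa}=e^{\pm i\pi(\kappa-a)}|\xi|^m,\qquad\pm\xi>0.
\end{equation}
Its real part is a positive multiple of $|\xi|^m$. The Fourier transform of $x_+^\kappa$ is $\Gamma(\kappa+1)(i\xi)^{-\kappa-1}$, so that of $Px_+^\kappa$ is a multiple of $(-i\xi)^{m-\kappa-1}$. This function extends holomorphically to the upper half-plane, and hence $Px_+^\kappa=0$ on $\R_+$. The solution $x_+^\kappa$ lies locally in the energy space $H^a$, but it is unbounded. Its exponent is determined by the jump of the argument in \eqref{eq:example}.

\subsection{Symbols and boundary exponents}
From now on $d,N\ge1$, $m=2a>0$, $\tau>a$, and $\Omega\subset\R^d$ is a bounded $C^1$-domain with inner unit normal $\nu$. We put $\eta=a\wedge1$. Let $P=\op(b)$ with $b\in C^\tau S^m$. We assume that there is a principal symbol $b_0$, positively homogeneous of degree $m$ in $\xi$, such that
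\begin{equation}\label{eq:ell}
 b-(1-\psi(\xi))b_0\in C^\tau S^{m-1},\qquad b_0(x,\xi)+b_0(x,\xi)^*\ge c|\xi|^m
\end{equation}
with some $c>0$. Let $V=\{u\in H^a:\supp u\subset\overline\Omega\}$, in which $C_c^\infty(\Omega)$ is dense. We assume further that, for some $0\le\omega<\pi/2$,
\begin{equation}\label{eq:coercive}
 \Re(Pu,u)\ge c\|u\|_{H^a}^2,\qquad|\Im(Pu,u)|\le\tan\omega\,\Re(Pu,u),\qquad u\in V.
\end{equation}
The \emph{Dirichlet realization} $A$ is the operator in $L^2(\Omega)$ given by this form:
\[ D(A)=\{u\in V:(Pu)|_\Omega\in L^2(\Omega)\},\qquad Au=(Pu)|_\Omega.\]

\begin{remark}\label{rem:garding}
a) Condition \eqref{eq:coercive} is only a normalization. It holds after adding a constant to $P$, for every $\omega$ larger than the half-angle of a sector containing the numerical ranges of all $b_0(x,\xi)$. Indeed, mollifying $b$ in $x$ gives an error which is small in $C^{\tau'}S^m$ for $a<\tau'<\tau$, and hence in $\mathscr L(H^a,H^{-a})$. Now apply G\aa rding's inequality to the mollified symbol multiplied by $e^{\pm i(\pi/2-\omega)}$.

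b) Homogeneous symbols such as $|\xi|^m$ are included. The kernel of $\op(\psi b_0)$ is smooth in $x-y$. Cutting it off for $|x-y|>\operatorname{diam}\Omega$ produces a symbol of order $-\infty$ and does not change the form on $V$.
\end{remark}

\begin{definition}\label{def:kappa}
Let $Z$ be the set of all eigenvalues of $b_0(x,-\nu(x))^{-1}b_0(x,\nu(x))$, $x\in\partial\Omega$. The \emph{boundary exponents} of $P$ are
\[ \kappa_\pm=\min\Big\{m,\ \min_{\zeta\in Z}\Big(a\pm\frac{\arg\zeta}{2\pi}\Big)\Big\}.\]
\end{definition}

Each $\zeta\in Z$ is a quotient $(b_0(x,\nu)v\cdot\bar v)/(b_0(x,-\nu)v\cdot\bar v)$ of two numbers with positive real part. Thus $Z$ is a compact subset of $\C\setminus(-\infty,0]$, and $\kappa_\pm>a-\frac12$. If $b_0$ is even in $\xi$ or Hermitian, then $Z\subset\R_+$ and $\kappa_\pm=a$. Passing from $b_0$ to $b_0^*$ conjugates $Z$ and so interchanges $\kappa_+$ and $\kappa_-$.

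\subsection{Rescaled operators}
For $x_0\in\R^d$ and $0<r\le1$ let $P_{x_0,r}$ have the symbol $r^mb(x_0+rx,\xi/r)$. It maps $u(x_0+r\,\cdot)$ to $r^m(Pu)(x_0+r\,\cdot)$. We also put $P_{x_0,0}=b_0(x_0,D)$.

\begin{lemma}\label{lem:rescaled}
Let $1<q<\infty$ and $\chi\in C_c^\infty(\R^d)$. The following holds for $Q=P_{x_0,r}$ and for its adjoint, uniformly in $x_0\in\R^d$ and $0\le r\le1$.
\begin{itemize}
\item[a)] Off the diagonal, $Q$ has a kernel bounded by $C|x-y|^{-d-m}$.
\item[b)] $Q:H^a_q\to H^{-a}_q$ is bounded. The commutator $[Q,\chi]$ is bounded from $H^{a-\eta}_q$ to $H^{-a}_q$ and from $H^a_q$ to $H^{\eta-a}_q$, uniformly for all translates of $\chi$.
\item[c)] $\chi(P_{x_0,r}-P_{x_0,0})\chi\to0$ in $\mathscr L(H^a_q,H^{-a}_q)$ as $r\to0$, and likewise for the adjoints.
\end{itemize}
\end{lemma}

\begin{proof}
By duality it is enough to consider $P_{x_0,r}$. Its symbol $s$ satisfies
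\[\|\partial_\xi^\alpha s(\cdot,\xi)\|_{C^\tau}\lesssim(r+|\xi|)^{m-|\alpha|}.\]
A dyadic decomposition in $\xi$ gives a), and it shows that $\op(\psi s)$ has a kernel bounded by $C\spk{x-y}^{-d-m}$. Since $\op(\psi s)=\op(\psi s)\psi(D/2)$, this operator maps every $H^t_q$ into $L^q$. It therefore satisfies b). The symbols $s_1=(1-\psi)s$ are bounded in $C^\tau S^m$, and $[\op(s_1),\chi]$ has the symbol
\[ (2\pi)^{-d}\int e^{ix\zeta}\big(s_1(x,\xi+\zeta)-s_1(x,\xi)\big)\widehat\chi(\zeta)\,d\zeta.\]
By Peetre's inequality, this is bounded in $C^\tau S^{m-1}$ in terms of $|\widehat\chi|$. So b) follows from Theorem \ref{thm:pdo}.

For c), let $e(x,\xi)=\chi(x)(s(x,\xi)-b_0(x_0,\xi))$. By \eqref{eq:ell}, $(1-\psi)e=O(r^{\tau\wedge1})$ in $C^\tau S^m$, and Theorem \ref{thm:pdo} applies. Moreover, $\psi e\to0$ uniformly. Hence the kernel of $\op(\psi e)$ tends to zero uniformly while staying below $C\spk{x-y}^{-d-m}$, and its norm on $L^q$ tends to zero.
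\end{proof}

The arguments up to the proof of Theorem \ref{thm:kernel} use $P$ only through this lemma, \eqref{eq:coercive}, and the properties of $b_0$. They are therefore valid for $P^*$ and $A^*$ as well, with $\kappa_-$ in place of $\kappa_+$.

\subsection{A first resolvent estimate}
Fix $0\le\phi\in C_c^\infty((-1,1)^d)$ such that the translates $\phi_j=\phi(\cdot-j)$, $j\in\Z^d$, sum to one. The weights $w_j=\spk{j}^{-d-m}$ satisfy
\begin{equation}\label{eq:conv}
 \sum_jw_jw_{j-k}\lesssim w_k .
\end{equation}

\begin{definition}
For $s\ge0$ let $\cH^s$ be the space of all $u\in H^s_{\rm loc}(\R^d)$ with
\[\|u\|_{\cH^s}=\sum_jw_j\|\phi_ju\|_{H^s}<\infty.\]
We write $[u]_{x,r}=\|u(x+r\,\cdot)\|_{\cH^0}$.
\end{definition}

Up to equivalence of norms, $\cH^s$ does not depend on $\phi$ and is invariant under invertible affine maps. We have $r^{-d/2}\|u\|_{L^2(B(x,r))}\lesssim[u]_{x,r}$, and $[u]_{x,r}\simeq[u]_{x',r'}$ if $|x-x'|\lesssim r\simeq r'$. For $R\ge1$,
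\begin{equation}\label{eq:tail}
 \sum_{|j|>R}w_j\|\phi_ju\|_{L^2}\lesssim R^{-m}[u]_{0,R},\qquad [u]_{x,r/R}\lesssim R^{d/2}[u]_{x,r}.
\end{equation}
For the first inequality, group the indices into cubes of side length $R$ and use the Cauchy--Schwarz inequality in each cube. The second follows from it, since the terms with $|j|\le R$ are bounded by $\|u\|_{L^2(B_{CR})}\lesssim R^{d/2}[u]_{0,R}$. By Lemma \ref{lem:rescaled}, the series $Qu=\sum_kQ\phi_ku$ converges in $H^{-a}_{\rm loc}$ for $u\in\cH^a$.

\begin{lemma}\label{lem:energy}
Let $\omega<\theta'<\pi/2$. Assume either that $Q=P_{x_0,r}$ with $r>0$, $\cO=r^{-1}(\Omega-x_0)$, and $\lambda\in\overline{\Sigma_{\pi-\theta'}}$, or that $Q=P_{x_0,0}$, $\cO$ is a half-space, and $\lambda>0$. There is $\Lambda\ge1$, independent of $x_0$ and $r$, with the following property. If $|\lambda|\ge\Lambda$, $f\in\cH^0$, and $u\in\cH^a$ is supported in $\overline\cO$ with $(\lambda+Q)u=f$ in $\cO$, then
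\[ |\lambda|\,\|u\|_{\cH^0}+|\lambda|^{1/2}\|u\|_{\cH^a}\lesssim\|f\|_{\cH^0}.\]
In particular, if instead $Qu=f$ in $\cO$, then
\begin{equation}\label{eq:cacc}
 \|u\|_{\cH^a}\lesssim\|u\|_{\cH^0}+\|f\|_{\cH^0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\lambda|\ge1$ and $U_j=\|\phi_ju\|_{H^a}+|\lambda|^{1/2}\|\phi_ju\|_{L^2}$. The rescaled form of \eqref{eq:coercive}, or \eqref{eq:ell} if $r=0$, gives $U_j^2\lesssim|((\lambda+Q)\phi_ju,\phi_ju)|$. In $\cO$ we have
\[ (\lambda+Q)\phi_ju=\phi_jf+\sum_k[Q,\phi_j]\phi_ku,\]
and $\phi_ju$ is a limit in $H^a$ of test functions in $\cO$. If $|j-k|_\infty\le2$, the $k$-th term has $H^{-a}$-norm at most $C\|\phi_ku\|_{H^{a-\eta}}$ by Lemma \ref{lem:rescaled}~b). Otherwise it equals $-\phi_jQ\phi_ku$, and its $L^2$-norm is at most $Cw_{j-k}\|\phi_ku\|_{L^2}$ by part a). Interpolation gives $\|\phi_ku\|_{H^{a-\eta}}\lesssim|\lambda|^{-\eta/m}U_k$. Thus
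\[ U_j\lesssim|\lambda|^{-1/2}\|\phi_jf\|_{L^2}+|\lambda|^{-\eta/m}\sum_kw_{j-k}U_k .\]
Multiply by $w_j$ and sum over $j$. As $\sum w_jU_j<\infty$, the last term can be absorbed by \eqref{eq:conv} when $|\lambda|$ is large. To obtain \eqref{eq:cacc}, write $(\Lambda+Q)u=f+\Lambda u$.
\end{proof}

\begin{corollary}\label{cor:offdiag}
Let $0<\theta<\pi/2-\omega$. There is $0<\rho_0\le1$ such that, for each $n\in\N_0$,
\[ [(zA)^ne^{-zA}f]_{x,\rho}\lesssim[f]_{x,\rho},\qquad z\in\Sigma_\theta,\quad\rho=|z|^{1/m}\le\rho_0,\]
uniformly in $x\in\R^d$ and $f\in L^2(\Omega)$.
\end{corollary}

\begin{proof}
Choose $\omega<\theta'<\pi/2-\theta$ and put $\rho_0=\Lambda^{-1/m}$. Lemma \ref{lem:energy} with $r=\Lambda^{1/m}\rho$ shows that $[\lambda(\lambda+A)^{-1}f]_{x,\rho}\lesssim[f]_{x,\rho}$ for $\lambda\in\overline{\Sigma_{\pi-\theta'}}$ with $|\lambda|\ge1/|z|$. Now integrate $(-z\lambda)^ne^{z\lambda}(\lambda+A)^{-1}f$ over the boundary of this set.
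\end{proof}

\section{Estimates for the heat kernel}\label{sec:4}

Given $\sigma_\pm\in\R$ and $\rho>0$, we set
\[ E_\rho(x,y)=\rho^{-d}\Big\langle\frac{x-y}{\rho}\Big\rangle^{-d-m}\Big(1\wedge\frac{\delta(x)}\rho\Big)^{\sigma_+}\Big(1\wedge\frac{\delta(y)}\rho\Big)^{\sigma_-}.\]

\begin{theorem}\label{thm:kernel}
Let $\sigma_\pm<\kappa_\pm$ and $0<\theta<\pi/2-\omega$. There are $c>0$ and $0<\alpha<1$ such that $e^{-zA}$, $z\in\Sigma_\theta$, has a continuous kernel $k_z$ on $\Omega\times\Omega$ which satisfies, with $\rho=|z|^{1/m}$,
\begin{align}
 |k_z(x,y)|&\lesssim e^{-c|z|}E_\rho(x,y),\label{eq:size}\\
 |k_z(x,y)-k_z(x,y')|&\lesssim\Big(\frac{|y-y'|}{\rho\wedge\delta(y)}\Big)^\alpha E_\rho(x,y)\qquad\text{if }2|y-y'|\le\rho\wedge\delta(y).\label{eq:holder}
\end{align}
The analogue of \eqref{eq:holder} holds in the first variable.
\end{theorem}

Corollary \ref{cor:offdiag} already gives the decay in $|x-y|$ on the level of averages over balls of radius $\rho$. Below this scale the problem is essentially stationary, and we prepare the proof by studying it in the interior and at the boundary.

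\subsection{Interior estimates}

\begin{lemma}\label{lem:interior}
There are $n\in\N$, $0<\alpha<1$, and $r_1>0$ such that the following holds for $Q=P_{x_0,r}$, $r\le r_1$. If $u_0,\dots,u_n\in\cH^a$ and $Qu_i=\beta u_{i+1}$ in $B_1$ for $i<n$, where $|\beta|\le1$, then
\[\|u_0\|_{C^\alpha(B_{1/2})}\lesssim\sum_{i=0}^n\|u_i\|_{\cH^a}.\]
\end{lemma}

\begin{proof}
Choose $2=q_0<\dots<q_n<\infty$ with $1/q_k-1/q_{k+1}\le\eta/d$ and $q_n>d/a$. Then $H^a_{q_k}\subset H^{a-\eta}_{q_{k+1}}\subset L^{q_{k+1}}$ and $H^a_{q_n}\subset C^\alpha$ for some $0<\alpha<1$. Let $Q_0=P_{x_0,0}$, and let $\chi\in C_c^\infty(B_2)$ equal one near $\overline{B_1}$. By Mikhlin's theorem, $1+Q_0:H^a_{q_k}\to H^{-a}_{q_k}$ is invertible, uniformly in $x_0$. By Lemma \ref{lem:rescaled}~c) and a Neumann series, the same holds for
\[\widetilde Q=1+Q_0+\chi(Q-Q_0)\chi\]
if $r\le r_1$, and the inverses for different $k$ are consistent.

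Take $\chi_0,\dots,\chi_n\in C_c^\infty(B_1)$ with $\chi_k=1$ near $\supp\chi_{k+1}$ and $\chi_n=1$ on $B_{1/2}$. For $v=\chi_{k+1}u_i$ and $i<n$ we have
\begin{align*}
 \widetilde Qv&=v+(1-\chi)Q_0v+\chi Qv,\\
 Qv&=\beta\chi_{k+1}u_{i+1}+[Q,\chi_{k+1}]\chi_ku_i-\chi_{k+1}Q(1-\chi_k)u_i .
\end{align*}
By Lemma \ref{lem:rescaled}~a), the terms $(1-\chi)Q_0v$ and $\chi_{k+1}Q(1-\chi_k)u_i$ are bounded in $L^1\cap L^\infty$ by $C\|u_i\|_{\cH^0}$. Using part b) for the commutator, we get
\[ \|\chi_{k+1}u_i\|_{H^a_{q_{k+1}}}\lesssim\|\chi_ku_i\|_{H^a_{q_k}}+\|\chi_ku_{i+1}\|_{H^a_{q_k}}+\|u_i\|_{\cH^0}.\]
By induction on $k$, this controls $\chi_ku_i$ in $H^a_{q_k}$ for $i+k\le n$.
\end{proof}

\subsection{The model problem in a half-space}
The boundary exponents enter through the following regularity result on the line.

\begin{lemma}\label{lem:halfline}
Let $x_0\in\partial\Omega$, and let $Q$ be the Fourier multiplier on $\R$ with symbol $b_0(x_0,\xi\nu(x_0))$. Let $0\le s<\kappa_++\frac12$. If $v\in\cH^a(\R)$ is supported in $[0,\infty)$ and $Qv=0$ in $\R_+$, then
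\[ \|v\|_{L^2(0,t)}\lesssim t^s\|v\|_{\cH^a},\qquad0<t\le1.\]
\end{lemma}

\begin{proof}
Put $M_\pm=b_0(x_0,\pm\nu(x_0))$. With the principal branch of the logarithm, let
\[ K=a+\frac1{2\pi i}\log(M_-^{-1}M_+),\qquad M_0=M_+e^{-i\pi(K-a)}.\]
Then $M_\pm=M_0e^{\pm i\pi(K-a)}$. Every eigenvalue $\kappa$ of $K$ satisfies $|\Re\kappa-a|<\frac12$ and $\Re\kappa\ge\kappa_+$. The symbol
\[ M_0(1-i\xi)^{m-K}(1+i\xi)^K=M_0\spk{\xi}^me^{2i(K-a)\arctan\xi}\]
differs from the symbol of $Q$ by $O(\spk{\xi}^{m-1})$.

Let $\chi,\chi'\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$ and $\chi'=1$ near $\supp\chi$, and put $u=\chi v$. On $\R_+$ we have $Qu=[Q,\chi]\chi'v-\chi Q(1-\chi')v$. Since the symbol does not depend on $x$, the commutator maps $H^a$ to $H^{1-a}$, and the last term is a test function whose derivatives are bounded by $C\|v\|_{\cH^0}$. Hence
\[ (1-iD)^{m-K}(1+iD)^Ku=g\quad\text{on }\R_+,\qquad\|g\|_{H^{1-a}(\R)}\lesssim\|v\|_{\cH^a}.\]
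This system decouples into the generalized eigenspaces of $K$, so we may assume that $K$ has a single eigenvalue $\kappa$. Then the multipliers $(1\pm iD)^K$ have order at most $\Re\kappa+\eps$, and their inverses have order at most $-\Re\kappa+\eps$, for every $\eps>0$. By the Paley--Wiener theorem, powers of $1+iD$ preserve support in $[0,\infty)$, and powers of $1-iD$ preserve support in $(-\infty,0]$.

Consequently, $h=(1+iD)^Ku$ is supported in $[0,\infty)$ and agrees on $\R_+$ with $h_1=(1-iD)^{K-m}g$. For small $\eps$ we have $h\in H^{a-\Re\kappa-\eps}$ with exponent above $-\frac12$, and $h_1\in H^{1+a-\Re\kappa-\eps}\subset H^{1/2}$. The distribution $h-1_{\R_+}h_1$ is supported at the origin and lies in a Sobolev space of order above $-\frac12$, so it vanishes. Thus $h=1_{\R_+}h_1\in H^{1/2-\eps}$, and $u\in H^{\Re\kappa+1/2-2\eps}$. All steps come with norm estimates, so $\|u\|_{H^s}\lesssim\|v\|_{\cH^a}$.

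Finally, on $(0,t)$ the function $u$ agrees with its backward difference of step $t$ and order $n\ge s+1$. The $L^2$-norm of this difference is at most $Ct^s\|u\|_{H^s}$.
\end{proof}

\begin{proposition}\label{prop:liouville}
Let $x_0\in\partial\Omega$, $H=\{y:y\cdot\nu(x_0)>0\}$, and $\sigma<\kappa_+$. Suppose that $v\in\cH^a$ is supported in $\overline H$, that $P_{x_0,0}v=0$ in $H$, and that $[v]_{0,R}\le CR^\sigma$ for $R\ge1$. Then $v=0$.
\end{proposition}

\begin{proof}
After a rotation, $\nu(x_0)=e_d$. By homogeneity, $v_R=v(R\,\cdot)$ solves the same equation, and \eqref{eq:cacc} gives
\begin{equation}\label{eq:vR}
 \|v_R\|_{\cH^a}\lesssim R^\sigma,\qquad R\ge1.
\end{equation}
Let $\Delta_hv=v(\cdot+h)-v$ with $h\perp e_d$. For $R\ge1+|h|$,
\[ [\Delta_hv]_{0,R}=\|\Delta_{h/R}v_R\|_{\cH^0}\lesssim(|h|/R)^\eta\|v_R\|_{\cH^a}\lesssim|h|^\eta R^{\sigma-\eta}.\]
So $\Delta_hv$ satisfies the hypotheses with $\sigma-\eta$ in place of $\sigma$. A function satisfying them with an exponent below $-d/2$ is zero, because its norm in $L^2(B_R)$ tends to zero as $R\to\infty$. Thus all sufficiently long iterated tangential differences of $v$ vanish.

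Suppose $v\neq0$, and replace $v$ by a non-zero iterated difference of maximal length. Then $v$ depends only on $y_d$. Since $\sum_{j'\in\Z^{d-1}}\spk{(j',j_d)}^{-d-m}\simeq\spk{j_d}^{-1-m}$, estimate \eqref{eq:vR} holds in $\cH^a(\R)$. For a test function $\varphi$, the function $P_{x_0,0}^*\varphi$ is $O(\spk{y}^{-d-m})$, and its integral over $y'\in\R^{d-1}$ is $Q^*\int\varphi\,dy'$ with $Q$ as in Lemma \ref{lem:halfline}. Hence $Qv=0$ in $\R_+$.

Choose $s\ge0$ with $\sigma+\frac12<s<\kappa_++\frac12$. For fixed $T>0$, Lemma \ref{lem:halfline} gives
\[ \|v\|_{L^2(0,T)}=R^{1/2}\|v_R\|_{L^2(0,T/R)}\lesssim T^sR^{1/2-s+\sigma}\to0\qquad(R\to\infty).\]
This is a contradiction.
\end{proof}

\subsection{Decay at the boundary}

\begin{proposition}\label{prop:decay}
Let $\sigma<\kappa_+$. Uniformly in $x_0\in\partial\Omega$, $0<\rho\le1$, and $u\in D(A)$,
\[ \sup_{0<r\le\rho}r^{-\sigma}[u]_{x_0,r}\lesssim\rho^{-\sigma}[u]_{x_0,\rho}+\sup_{0<r\le\rho}r^{m-\sigma}[Au]_{x_0,r}.\]
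\end{proposition}

\begin{proof}
Otherwise there are $x_k$, $\rho_k$, $u_k$ for which the right-hand side is at most one and the left-hand side exceeds $k$. Choose $t_k>0$ such that the supremum over $t_k\le r\le\rho_k$ still exceeds $k$. This supremum is finite by \eqref{eq:tail}. Choose $r_k\in[t_k,\rho_k]$ such that $m_k=r_k^{-\sigma}[u_k]_{x_k,r_k}$ is at least half of it. Then $m_k\to\infty$. By \eqref{eq:tail}, $m_k\lesssim(\rho_k/r_k)^{\sigma+d/2}$, so that $R_k=\rho_k/r_k\to\infty$ and $r_k\to0$.

The functions $v_k=u_k(x_k+r_k\,\cdot)/[u_k]_{x_k,r_k}$ satisfy
\[ \|v_k\|_{\cH^0}=1,\qquad[v_k]_{0,R}\le2R^\sigma\quad(1\le R\le R_k).\]
They solve $P_{x_k,r_k}v_k=g_k$ in $\cO_k=r_k^{-1}(\Omega-x_k)$, with $\|g_k\|_{\cH^0}\le1/m_k$. By \eqref{eq:cacc} they are bounded in $\cH^a$. Passing to a subsequence, we have $x_k\to x_0\in\partial\Omega$, and $v_k\to v$ weakly in $H^a_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By Fatou's lemma, $v\in\cH^a$ and $[v]_{0,R}\le2R^\sigma$ for $R\ge1$. Moreover, \eqref{eq:tail} yields
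\begin{equation}\label{eq:tight}
 \sum_{|j|>R}w_j\|\phi_jv_k\|_{L^2}\lesssim R^{\sigma-m},\qquad1\le R\le R_k.
\end{equation}
Since $\sigma<\kappa_+\le m$, it follows that $\|v\|_{\cH^0}=1$.

Let $H=\{y:y\cdot\nu(x_0)>0\}$. As $\Omega$ is of class $C^1$, every compact subset of $H$ eventually lies in $\cO_k$, and every compact set disjoint from $\overline H$ is eventually disjoint from $\overline{\cO_k}$. So $v$ is supported in $\overline H$. Let $\varphi\in C_c^\infty(H)$ and $\chi_R=\psi(\cdot/R)$ with $R$ large. By Lemma \ref{lem:rescaled}~a) and \eqref{eq:tight}, for large $k$,
\[ (P_{x_k,r_k}\chi_Rv_k,\varphi)=(g_k,\varphi)+O(R^{\sigma-m}).\]
By Lemma \ref{lem:rescaled}~c) and the continuity of $b_0$, the left-hand side tends to $(P_{x_0,0}\chi_Rv,\varphi)$. Letting $R\to\infty$, we find $P_{x_0,0}v=0$ in $H$. Proposition \ref{prop:liouville} gives $v=0$, a contradiction.
\end{proof}

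\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Increasing $\sigma_\pm$ strengthens the assertion, so we may assume $\sigma_\pm>-\frac12$. We also decrease $\rho_0$ so that $\rho_0\le r_1$, for both $P$ and $P^*$. Let first $\rho=|z|^{1/m}\le\rho_0$, $f\in L^2(\Omega)$, and $u_i=(zA)^ie^{-zA}f$, so that $Au_i=z^{-1}u_{i+1}$. We claim that for every $\sigma<\kappa_+$ and every $i$,
\[ [u_i]_{x_0,r}\lesssim(r/\rho)^\sigma[f]_{x_0,\rho},\qquad x_0\in\partial\Omega,\quad0<r\le\rho.\]
For $\sigma\le-d/2$ this follows from Corollary \ref{cor:offdiag} and \eqref{eq:tail}. If it holds for $\sigma-m$ and all $i$, then Proposition \ref{prop:decay} gives it for $\sigma$. So the claim follows in finitely many steps.

Now let $x\in\Omega$ and $r=\rho\wedge\delta(x)$. Then $[u_i]_{x,r}\lesssim(r/\rho)^{\sigma_+}[f]_{x,\rho}$. For $r=\rho$ this is Corollary \ref{cor:offdiag}; otherwise we use the claim at a nearest boundary point. The functions $\widetilde u_i=u_i(x+r\,\cdot)$ satisfy $P_{x,r}\widetilde u_i=(r^m/z)\widetilde u_{i+1}$ in $r^{-1}(\Omega-x)\supset B_1$. By \eqref{eq:cacc} and Lemma \ref{lem:interior},
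\begin{equation}\label{eq:pointwise}
 \|(e^{-zA}f)(x+r\,\cdot)\|_{C^\alpha(B_{1/2})}\lesssim(r/\rho)^{\sigma_+}[f]_{x,\rho}.
\end{equation}
In particular, $(e^{-zA}f)(x)=\int g_z(x,\zeta)f(\zeta)\,d\zeta$ with $g_z(x,\cdot)\in L^2(\Omega)$. Taking $f$ supported in a ball $B(\zeta,\rho)$, we see that
\[ \|g_z(x,\cdot)\|_{L^2(B(\zeta,\rho))}\lesssim\rho^{-d/2}\Big\langle\frac{x-\zeta}\rho\Big\rangle^{-d-m}\Big(1\wedge\frac{\delta(x)}\rho\Big)^{\sigma_+}.\]
By \eqref{eq:pointwise}, the difference $g_z(x,\cdot)-g_z(x',\cdot)$ obeys this bound with the additional factor $(|x-x'|/r)^\alpha$ if $|x-x'|<r/2$. The kernel $\widetilde g_z$ of $(e^{-zA})^*$ satisfies the same estimates with $\sigma_-$. Therefore $e^{-2zA}$ has the kernel
\[ k_{2z}(x,y)=\int g_z(x,\zeta)\,\widetilde g_z(y,\zeta)^*\,d\zeta .\]
Split the integral into cubes of side length $\rho$, and apply the Cauchy--Schwarz inequality and \eqref{eq:conv}. This proves \eqref{eq:size} for $|z|\le2\rho_0^m$. It also proves \eqref{eq:holder} and its analogue when the increment is below a small multiple of $\rho\wedge\delta$. For the remaining increments, \eqref{eq:holder} is a consequence of \eqref{eq:size}.

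If $|z|>2\rho_0^m$, put $z_0=\rho_0^mz/|z|$ and write $e^{-zA}=e^{-z_0A}e^{-(z-2z_0)A}e^{-z_0A}$. By \eqref{eq:coercive}, the middle factor has norm at most $Ce^{-c|z|}$ in $L^2$. The bounds for $g_{z_0}$ and $\widetilde g_{z_0}$ give
\begin{equation}\label{eq:largetime}
 |k_z(x,y)|\lesssim e^{-c|z|}\delta(x)^{\sigma_+}\delta(y)^{\sigma_-}
\end{equation}
and the corresponding H\"older estimates. As $\Omega$ is bounded, these imply the assertion with a smaller $c$.
\end{proof}

\section{$R$-boundedness in weighted $L^p$-spaces}\label{sec:5}

\subsection{The functional calculus}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\gamma\in\R$ satisfy \eqref{eq:range}, and let $\omega<\vartheta<\pi/2$. For $F\in H^\infty(\Sigma_\vartheta)$, the operator $F(A)$ extends from $L^2(\Omega)\cap L^p_\gamma$ to $L^p_\gamma$, and
\[ \{F(A):F\in H^\infty(\Sigma_\vartheta),\ \|F\|_\infty\le1\}\subset\mathscr L(L^p_\gamma)\]
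is $R$-bounded. The operators $e^{-tA}$ form an exponentially stable $C_0$-semigroup on $L^p_\gamma$ which is bounded analytic of angle $\pi/2-\omega$. Its negative generator $A_{p,\gamma}$ is $R$-sectorial and has a bounded $H^\infty$-calculus, both of angle at most $\omega$.
\end{theorem}

We prepare the proof by freezing the distance to the boundary. Choose $\sigma_\pm<\kappa_\pm$ with
\begin{equation}\label{eq:sigma}
 -\sigma_+<\frac{1+\gamma}p<1+\sigma_-,
\end{equation}
so that $\mu=1+\sigma_++\sigma_->0$. For $i\in\Z$ let $S_i=\{x\in\Omega:2^{i-1}\le\delta(x)\le2^{i+1}\}$. Let $\chi\in C_c^\infty((\frac12,2))$ be non-negative and such that the functions $\chi_i=\chi(2^{-i}\delta)$ sum to one on $\Omega$. We denote by $N_{ik}(\rho)$ the norm of the integral operator with kernel $E_\rho$ from $L^p(S_k)$ to $L^p(S_i)$, and we put
\[ c_{ik}=\begin{cases}2^{-(k-i)(1/p+\sigma_+)},&i\le k,\\2^{-(i-k)(1/p'+\sigma_-)},&i\ge k.\end{cases}\]

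\begin{lemma}\label{lem:layers}
Let $s=2^i$ and $t=2^k$.
\begin{itemize}
\item[a)] If $|i-k|\le2$, then
\[\sup_{y\in S_k}\int_{S_i}E_\rho(x,y)\,dx+\sup_{x\in S_i}\int_{S_k}E_\rho(x,y)\,dy\lesssim\Big(1\wedge\frac s\rho\Big)^\mu.\]
\item[b)] If $|i-k|\ge3$ and $0\le\beta<\mu$, then
\[ \int_0^\infty\rho^\beta N_{ik}(\rho)\,\frac{d\rho}\rho\lesssim\max(s,t)^\beta c_{ik}.\]
For $0<\beta<\mu$ this holds for all $i$ and $k$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|S_k\cap B(x,r)|\lesssim tr^{d-1}$ for all $x$ and $r$. Summing over dyadic annuli, we obtain
\[ \int_{S_k}\rho^{-d}\Big\langle\frac{x-y}\rho\Big\rangle^{-d-m}dy\lesssim\frac t\rho\Big\langle\frac{\dist(x,S_k)}\rho\Big\rangle^{-1-m}.\]
This integral is also bounded by a constant, and a) follows. By Schur's test, a) implies the case $|i-k|\le2$, $\beta>0$ of b).

Let $k\ge i+3$; the opposite case is symmetric. Then $\dist(S_i,S_k)\ge t/4$, and Schur's test gives
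\[ N_{ik}(\rho)\lesssim\frac{s^{1/p}t^{1/p'}}\rho\Big\langle\frac t\rho\Big\rangle^{-1-m}\Big(1\wedge\frac s\rho\Big)^{\sigma_+}\Big(1\wedge\frac t\rho\Big)^{\sigma_-}.\]
The right-hand side is comparable to
\[ c_{ik}(t/\rho)^\mu\quad(\rho\ge t),\qquad c_{ik}(\rho/t)^{m-\sigma_+}\quad(s\le\rho\le t),\qquad(s/t)^{1/p}(\rho/t)^m\quad(\rho\le s).\]
Since $\beta<\mu$ and $\sigma_+<m$, integration yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F_1,\dots,F_M\in H_0^\infty(\Sigma_\vartheta)$ with $\|F_j\|_\infty\le1$, and set
\[\mathbf T=\diag(F_1(A),\dots,F_M(A)).\]
All constants below are independent of $M$ and of the $F_j$. The norm of a diagonal operator on a Hilbert sum is the maximum of the norms of its entries. Hence $\mathbf T$ is uniformly bounded on $L^2(\Omega;\ell^2_M)$, and \eqref{eq:repr} becomes
\begin{equation}\label{eq:diag}
 \mathbf T=\int_{\Gamma_+\cup\Gamma_-}e^{-zA}\otimes\mathbf e(z)\,dz,\qquad\mathbf e(z)=\diag(e_{F_j}(z))_{j},\quad\|\mathbf e(z)\|\lesssim\frac1{|z|}.
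\end{equation}
Note that $|dz|/|z|=m\,d\rho/\rho$. We claim that, in the unweighted norm,
\begin{equation}\label{eq:blocks}
 \|\chi_i\mathbf T\chi_k\|_{\mathscr L(L^p(\Omega;\ell^2_M))}\lesssim c_{ik},\qquad i,k\in\Z.
\end{equation}
For $|i-k|\ge3$ this follows from \eqref{eq:diag}, \eqref{eq:size}, and Lemma \ref{lem:layers}~b) with $\beta=0$.

For $|i-k|\le2$ we apply Theorem \ref{thm:CZ}. Let $s=2^i$, and extend $\widetilde k_z(x,y)=\chi_i(x)k_z(x,y)\chi_k(y)$ by zero to $\R^d\times\R^d$. The kernel of $\chi_i\mathbf T\chi_k$ is $\int\widetilde k_z\otimes\mathbf e(z)\,dz$. By \eqref{eq:size}, this integral converges absolutely and locally uniformly off the diagonal. Fix $y\ne y'$, put $h=|y-y'|$ and $h_0=h\wedge s$, and let
\[ J(z)=\int_{|x-y|\ge2h}|\widetilde k_z(x,y)-\widetilde k_z(x,y')|\,dx.\]
If $\rho\le h_0$, we estimate both terms by \eqref{eq:size} and find $J(z)\lesssim(\rho/h_0)^m$. If $\rho\ge h_0$, then
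\[ J(z)\lesssim\Big(\frac{h_0}{\rho\wedge s}\Big)^\alpha\Big(1\wedge\frac s\rho\Big)^\mu.\]
Indeed, for $32h\ge\rho\wedge s$ this is immediate from Lemma \ref{lem:layers}~a). Otherwise we may assume $y\in S_k$, so that $\delta(y)\ge s/8$. We then combine the same lemma with \eqref{eq:holder} and $|\chi_k(y)-\chi_k(y')|\lesssim h/s$. Altogether,
\[ \int_{\Gamma_+\cup\Gamma_-}J(z)\frac{|dz|}{|z|}\lesssim\int_0^{h_0}\Big(\frac\rho{h_0}\Big)^m\frac{d\rho}\rho+\int_{h_0}^s\Big(\frac{h_0}\rho\Big)^\alpha\frac{d\rho}\rho+\int_s^\infty\Big(\frac s\rho\Big)^\mu\frac{d\rho}\rho\lesssim1.\]
The condition in the other variable is checked in the same way, and \eqref{eq:blocks} is proved.

Only the normal variable is left. For an $\ell^2_M$-valued $\mathbf f\in L^2\cap L^p_\gamma$, \eqref{eq:blocks} gives
\begin{equation}\label{eq:young}
 2^{i\gamma/p}\|\chi_i\mathbf T\mathbf f\|_{L^p}\lesssim\sum_k2^{(i-k)\gamma/p}c_{ik}\;2^{k\gamma/p}\|\mathbf f\|_{L^p(S_k)}.
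\end{equation}
By \eqref{eq:sigma}, the factor $2^{(i-k)\gamma/p}c_{ik}$ decays exponentially in $|i-k|$. Young's inequality on $\ell^p(\Z)$ yields $\|\mathbf T\mathbf f\|_{L^p_\gamma}\lesssim\|\mathbf f\|_{L^p_\gamma}$. General $F_j\in H^\infty(\Sigma_\vartheta)$ are bounded pointwise limits of functions in $H_0^\infty(\Sigma_\vartheta)$, so the estimate extends to them by Fatou's lemma. This is the asserted $R$-boundedness.

In particular, the operators $e^{-zA}$ with $|\arg z|\le\pi/2-\vartheta$ are uniformly bounded on $L^p_\gamma$. The function $(e^{-zA}f,g)$ is holomorphic, and continuous at $z=0$, for $f,g\in C_c^\infty(\Omega)$. By density the semigroup is therefore analytic and weakly continuous on $L^p_\gamma$, hence strongly continuous. Exponential stability follows from \eqref{eq:largetime}, because \eqref{eq:sigma} says that $\delta^{\sigma_+}$ lies in $L^p_\gamma$ and $\delta^{\sigma_-}$ in its dual. The resolvents of $A$ and $A_{p,\gamma}$ are Laplace transforms of consistent semigroups, so they are consistent, and so are the functional calculi. Taking $F(\zeta)=\lambda/(\lambda+\zeta)$ gives $R$-sectoriality.
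\end{proof}

\subsection{Further estimates}
In a part of the range \eqref{eq:range}, functions in the domain of $A_{p,\gamma}$ gain the full power $\delta^m$.

\begin{proposition}\label{prop:hardy}
If $1<p<\infty$ and $m-\kappa_+<(1+\gamma)/p<1+\kappa_-$, then
\[\|\delta^{-m}u\|_{L^p_\gamma}\lesssim\|A_{p,\gamma}u\|_{L^p_\gamma},\qquad u\in D(A_{p,\gamma}).\]
\end{proposition}

\begin{proof}
Choose $\sigma_\pm<\kappa_\pm$ with $m-\sigma_+<(1+\gamma)/p<1+\sigma_-$. Then $\mu>m$. From $A^{-1}=\int_0^\infty e^{-tA}dt$ and Lemma \ref{lem:layers}~b) with $\beta=m$ we get
\[\|\chi_i\delta^{-m}A^{-1}\chi_k\|_{\mathscr L(L^p)}\lesssim2^{m\max(k-i,0)}c_{ik}.\]
After multiplication by $2^{(i-k)\gamma/p}$, this decays exponentially in $|i-k|$. We conclude as in \eqref{eq:young}.
\end{proof}

\begin{corollary}\label{cor:endpoint}
Assume $\kappa_\pm>0$, which holds if $m\ge1$ or if $b_0$ is even or Hermitian. Then $e^{-tA}$ is a bounded analytic $C_0$-semigroup of angle $\pi/2-\omega$ on $L^1(\Omega)$ and on $C_0(\Omega)$.
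\end{corollary}

\begin{proof}
Theorem \ref{thm:kernel} with $\sigma_\pm>0$ shows that the operators $e^{-zA}$, $z\in\Sigma_\theta$, are uniformly bounded on $L^1$ and $L^\infty$ and map $L^\infty$ into $C_0(\Omega)$. Holomorphy follows from boundedness and holomorphy in $L^2$. For $f\in C_c^\infty(\Omega)$ we have $Af\in L^\infty$, and so $e^{-tA}f-f=-\int_0^te^{-sA}Af\,ds\to0$ uniformly as $t\to0$. These functions are dense in both spaces.
\end{proof}

\section{Application to nonlocal evolution equations}\label{sec:6}

We now return to \eqref{eq:heat}, understood as the Cauchy problem for $A_{p,\gamma}$. For $p\ge2$ and $\gamma=0$ this operator is simply the part of $A$ in $L^p(\Omega)$. Theorems \ref{thm:weis} and \ref{thm:main}, together with Proposition \ref{prop:hardy}, give the following result.

\begin{theorem}\label{thm:MR}
Let $1<p,q<\infty$, and assume \eqref{eq:range}. For every $f\in L^q(\R_+;L^p_\gamma)$, problem \eqref{eq:heat} has a unique solution
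\[ u\in H^1_q(\R_+;L^p_\gamma)\cap L^q(\R_+;D(A_{p,\gamma})),\]
and $f\mapsto u$ is bounded. If in addition $(1+\gamma)/p>m-\kappa_+$, then $\|\delta^{-m}u\|_{L^q(\R_+;L^p_\gamma)}\lesssim\|f\|_{L^q(\R_+;L^p_\gamma)}$.
\end{theorem}

Without the normalization \eqref{eq:coercive}, the same holds on bounded time intervals, by Remark \ref{rem:garding}~a).

\subsection{The fractional heat equation of arbitrary order}
Let $P=(-\Delta)^a$ with $a>0$. By Poincar\'e's inequality, \eqref{eq:coercive} holds with $\omega=0$, and $\kappa_\pm=a$. We obtain an $R$-bounded $H^\infty$-calculus of angle zero and maximal regularity for
\begin{equation}\label{eq:fracrange}
 1<p<\infty,\qquad-ap-1<\gamma<(a+1)p-1.
\end{equation}
The semigroup is analytic of angle $\pi/2$ on $L^1(\Omega)$ and $C_0(\Omega)$. For every $\sigma<a$,
\[ |k_t(x,y)|\lesssim\frac{t}{(t^{1/2a}+|x-y|)^{d+2a}}\Big(1\wedge\frac{\delta(x)}{t^{1/2a}}\Big)^\sigma\Big(1\wedge\frac{\delta(y)}{t^{1/2a}}\Big)^\sigma.\]

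The range \eqref{eq:fracrange} is optimal. Let $\Omega=B_1$. By Boggio's formula, which holds for all $a>0$ \cite{DG}, the kernel of $A^{-1}$ is a positive multiple of
\[ |x-y|^{2a-d}\int_0^{(1-|x|^2)(1-|y|^2)|x-y|^{-2}}\frac{v^{a-1}}{(1+v)^{d/2}}\,dv.\]
Hence $A^{-1}f\gtrsim\delta^a$ for every non-zero $0\le f\in C_c^\infty(\Omega)$, and $A^{-1}f\notin L^p_\gamma$ if $\gamma\le-ap-1$. By duality, $A^{-1}$ is also unbounded on $L^p_\gamma$ if $\gamma\ge(a+1)p-1$.

\subsection{A nonlocal Lam\'e system}
For $0<a<1$ and $N=d$, consider
\[ Pu(x)=\mathrm{p.v.}\int_{\R^d}\frac{(x-y)\otimes(x-y)}{|x-y|^{d+2a+2}}\,(u(x)-u(y))\,dy,\]
which occurs in peridynamics, see \cite{KMS}. Its symbol is
\[\int_{\R^d}(1-\cos y\xi)\,\frac{y\otimes y}{|y|^{d+2a+2}}\,dy.\]
This matrix is homogeneous of degree $2a$, even, and positive definite for $\xi\ne0$. By rotation covariance it is smooth away from the origin. So again $\omega=0$ and $\kappa_\pm=a$. On every bounded $C^1$-domain we obtain the same calculus, maximal regularity, and kernel bounds as in the previous subsection.

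\subsection{An operator with a restricted range of exponents}
Finally, let $P$ have the symbol \eqref{eq:example}, and let $\Omega=(0,1)$. The two endpoints contribute the exponents $\kappa$ and $m-\kappa$, so that $\kappa_\pm=\kappa<0$. For $\gamma=0$, condition \eqref{eq:range} reads
\[ |\kappa|<\frac1p<1-|\kappa|.\]
This range is optimal as well. Let $\chi\in C_c^\infty((-1,1))$ equal one near the origin, and put $u=\chi x_+^\kappa\in V$. By Section \ref{ss:example}, $Pu=-P((1-\chi)x_+^\kappa)$ on $\Omega$. This function is bounded, because $(1-\chi)x_+^\kappa$ is smooth and bounded with all its derivatives. Thus $Au\in L^\infty(\Omega)$, whereas $u\notin L^p(\Omega)$ for $p\ge p_1=1/|\kappa|$. So $A^{-1}$ is unbounded on $L^p(\Omega)$ for these $p$.

For $p>p_1$, no resolvent $(\lambda+A)^{-1}$ with $\lambda>0$ is bounded on $L^p(\Omega)$. Otherwise, being compact on $L^2(\Omega)$, it would be compact on $L^{p_1}(\Omega)$ by interpolation. The Fredholm alternative would then make $A^{-1}$ bounded on $L^{p_1}(\Omega)$. The reflection $x\mapsto1-x$ turns $A$ into $A^*$, and so the same failures occur for the conjugate exponents. Strong ellipticity alone is therefore not enough for an $L^p$-theory with all $1<p<\infty$ when $m<1$.

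\end{document}
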